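\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,bm,geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\B}{{\bm B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Vol}{Vol}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{A short proof of Bezdek's inradius conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An intersection of balls of radius $1/\lambda$ in $\R^n$ is called $\lambda$-convex. Drach and Tatarko proved that the lens is the unique $\lambda$-convex body of largest mean width for a given inradius, as K.~Bezdek had conjectured. We give a short proof that works one direction at a time: the width of the body never exceeds a fixed convex combination of the widths of rotated copies of the lens. The equality case is read off from a single direction.

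Combined with Kubota's formula, the same argument proves Bezdek's inradius conjecture for every intrinsic volume, with no symmetry assumption.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda>0$. A convex body in $\R^n$ (a compact convex set with interior points) is \emph{$\lambda$-convex} if it is an intersection of closed balls of radius $1/\lambda$. Blaschke's rolling theorem \cite{Bla} shows that this agrees with the local definition used in \cite{DT2}. An intersection of two such balls, possibly equal, is a \emph{$\lambda$-convex lens}. For a survey of the subject, see \cite{BLN}.

Write $V_1,\dots,V_n$ for the intrinsic volumes, so that $V_1$, $V_{n-1}$ and $V_n$ are proportional to mean width, surface area and volume. The \emph{inradius} $r(K)$ is the largest radius of a ball inside $K$. Bezdek \cite[Conjecture 5]{Be} conjectured that the lens maximizes each $V_j$ among $\lambda$-convex bodies of given inradius, and proved this for $j=n$. Drach and Tatarko settled $j=n-1$ in \cite{DT1} and $j=1$ in \cite{DT2}; the perimeter in the plane had been treated by Milka \cite{Mi}. The purpose of this note is a simpler proof of the main theorem of \cite{DT2}.

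\begin{MainTheorem}[Inradius and mean width, \cite{DT2}]\label{Thm:A}
Suppose that $n\ge2$, $\lambda>0$, and that a $\lambda$-convex body $K$ and a $\lambda$-convex lens $L$ in $\R^n$ have the same inradius. Then
\[
V_1(K)\le V_1(L),
\]
and equality holds exactly when $K$ is a $\lambda$-convex lens.
\end{MainTheorem}

The proof in \cite{DT2} passes to a circumscribed ball-polytope and cuts the sphere into the Voronoi cells of the contact points. It then compares the mean of a support function over each cell with its mean over a hemisphere, using polar coordinates and a one-dimensional integral inequality. This scheme goes back to Linhart \cite{Li} and to Bezdek and Schneider \cite{BS}; a streamlined form is given in \cite[Section 2.2]{DT3}.

Our proof also starts from the contact points, but it needs no decomposition of the sphere and no integral estimate. We find rotated copies $L_i$ of $L$ and weights $t_i>0$ with sum $1$ such that
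\begin{equation}\label{Eq:Inclusion}
\tfrac12(K-K)\subseteq t_1L_1+\dots+t_mL_m .
\end{equation}
The left side has the mean width of $K$, and the right side has that of $L$. The inclusion comes from treating opposite directions together, which reduces it to an inequality for finitely many real numbers with mean zero (Lemma~\ref{Lem:Numbers}).

There is a dual statement for the \emph{circumradius} $R(K)$, the least radius of a ball containing $K$. The extremal body is now the \emph{$\lambda$-convex spindle}, the intersection of all balls of radius $1/\lambda$ that contain two given points.

\begin{MainTheorem}[Circumradius and mean width, \cite{DT2}]\label{Thm:B}
Suppose that $n\ge2$, $\lambda>0$, and that a $\lambda$-convex body $K$ and a $\lambda$-convex spindle $S$ in $\R^n$ have the same circumradius. Then
\[
V_1(K)\ge V_1(S),
\]
and equality holds exactly when $K$ is a $\lambda$-convex spindle.
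\end{MainTheorem}

The analogue for arbitrary convex bodies is Linhart's inequality $V_1(K)\ge2R(K)$ \cite{Li}. Its recent short proofs in $\R^3$, \cite[Proposition 2.5]{FM} and \cite[Lemma 8.2]{LL}, combine the contact points of the circumscribed ball with the Cauchy--Schwarz inequality. They are the earlier arguments closest in spirit to ours.

Lemma~\ref{Lem:Numbers} holds for an arbitrary monotone function, and so our method is not tied to the mean width.

\begin{MainTheorem}[Inradius and all intrinsic volumes]\label{Thm:C}
Under the hypotheses of Theorem~\ref{Thm:A}, for each $j\in\{1,\dots,n\}$,
\[
V_j(K)\le V_j(L),
\]
and equality holds exactly when $K$ is a $\lambda$-convex lens.
\end{MainTheorem}

In \cite{DT2} this statement appears under the additional assumption that a group of rotations acts transitively on the contact points of the inscribed ball. Without that assumption it is, to our knowledge, new for $2\le j\le n-2$.

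Section~\ref{Sec:Prelim} lists the standard facts we need. The proof of Theorem~\ref{Thm:A}, in Section~\ref{Sec:A}, uses only \eqref{Eq:V1} and \eqref{Eq:Contact} among them. Theorems~\ref{Thm:B} and~\ref{Thm:C} follow in Sections~\ref{Sec:B} and~\ref{Sec:C}.

\section{Preliminaries}\label{Sec:Prelim}

By scaling, we take $\lambda=1$ from now on. We write $\B$ for the closed unit ball centered at the origin, $du$ for the surface measure on $\Sph=\partial\B$, and $y_+=\max\{y,0\}$.

\subsection{Intrinsic volumes}
Let $\kappa_k$ be the volume of the unit ball in $\R^k$, and let $h_M(u)=\max_{x\in M}\ip xu$ be the support function of a convex body $M$. Then
\begin{equation}\label{Eq:V1}
V_1(M)=\frac1{\kappa_{n-1}}\int_{\Sph}h_M(u)\,du .
\end{equation}
More generally, Kubota's formula \cite[Section 5.3]{Sch} states that
\begin{equation}\label{Eq:Kubota}
V_j(M)=\binom nj\frac{\kappa_n}{\kappa_j\kappa_{n-j}}\int\Vol_j(M|E)\,dE .
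\end{equation}
Here $dE$ is the invariant probability measure on $j$-dimensional linear subspaces, and $M|E$ is the orthogonal projection of $M$ onto $E$.

\subsection{$\lambda$-convexity}
Let $K$ be a $1$-convex body of inradius $r$, translated so that $r\B\subseteq K$. There are unit vectors $e_1,\dots,e_m$ and weights $t_1,\dots,t_m>0$ such that
\begin{equation}\label{Eq:Contact}
\sum_i t_i=1,\qquad \sum_i t_ie_i=0,\qquad K\subseteq\B-(1-r)e_i\quad\text{for all }i .
\end{equation}
Indeed, the origin is a convex combination of contact points $re_i\in\partial K$. Otherwise a hyperplane would strictly separate it from all contact points, and $r\B$ could be moved away from them and enlarged. By compactness, the boundary point $re_i$ lies on the boundary of some unit ball containing $K$. This ball contains $r\B$ and touches it at $re_i$, so it is $\B-(1-r)e_i$.

For Theorem~\ref{Thm:B} we need the dual $K^*=\bigcap_{x\in K}(\B+x)$ of a $1$-convex body $K$. It satisfies
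\begin{equation}\label{Eq:Dual}
K^{**}=K,\qquad h_K(u)+h_{K^*}(-u)=1\quad\text{for all }u\in\Sph;
\end{equation}
see \cite[Proposition 2.2]{FKV} and \cite[Section 3.1]{BLN}.

\section{Proof of Theorem~\ref{Thm:A}}\label{Sec:A}

Let $r=r(K)=r(L)$ and $c=1-r$. If $c=0$, both bodies are unit balls, so assume $c>0$. Position $K$ and choose $e_i,t_i$ as in \eqref{Eq:Contact}. For a unit vector $e$, put
\[
L_e=\{x:|x|^2+2c\,|\ip xe|\le1-c^2\},\qquad
H_e=\{x:|x|^2+2c\,\ip xe_+\le1-c^2\}.
\]
The set $L_e=(\B-ce)\cap(\B+ce)$ is a lens of inradius $r$, hence congruent to $L$. The larger set $H_e$ is half of this lens glued to a half-ball. By \eqref{Eq:Contact}, each $x\in K$ satisfies $|x|^2+2c\ip x{e_i}\le1-c^2$ for all $i$, and averaging with the weights $t_i$ gives $|x|^2\le1-c^2$. Thus $K\subseteq H_{e_i}$ for all $i$.

By symmetry, there is a function $g\colon[0,1]\to\R$ such that
\[
h_{L_e}(u)=g(|\ip ue|)\qquad\text{for all }u,e\in\Sph .
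\]
We use two lemmas, both proved in Subsection~\ref{SSec:Lemmas}.

\begin{lemma}\label{Lem:Lens}
Let $u,e\in\Sph$ and $0\le z\le\ip ue$. There is $f\in\Sph$ with $\ip uf=z$ and the following property: if $su+w\in H_e$ with $s\ge0$ and $w\perp u$, then $su+\tau w\in L_f$ for some $\tau\in[-1,1]$. In particular, $h_{H_e}(u)\le h_{L_f}(u)=g(z)$.
\end{lemma}

\begin{lemma}\label{Lem:Numbers}
Let $z_1,\dots,z_m\in[-1,1]$ satisfy $\sum_it_iz_i=0$, and put $a=\max_iz_i\ge0$ and $b=\max_i(-z_i)\ge0$. For every non-increasing $\varphi\colon[0,1]\to\R$,
\[
\varphi(a)+\varphi(b)\le2\sum_it_i\,\varphi(|z_i|),
\]
and the inequality is strict if $\varphi(a)\ne\varphi(b)$.
\end{lemma}

Since $L_e\subseteq H_e$, Lemma~\ref{Lem:Lens} shows that $g$ is non-increasing. Fix $u\in\Sph$ and let $z_i=\ip u{e_i}$, so that $\sum_it_iz_i=0$. Since $K\subseteq H_{e_i}$ for all $i$, the same lemma gives $h_K(u)\le g(a)$ and $h_K(-u)\le g(b)$. Hence, by Lemma~\ref{Lem:Numbers},
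\begin{equation}\label{Eq:Key}
h_K(u)+h_K(-u)\le g(a)+g(b)\le2\sum_it_i\,h_{L_{e_i}}(u).
\end{equation}
This is \eqref{Eq:Inclusion}. Integrating over $\Sph$, we get $V_1(K)\le\sum_it_iV_1(L_{e_i})=V_1(L)$.

Suppose that $V_1(K)=V_1(L)$. The two ends of \eqref{Eq:Key} are continuous in $u$, so they agree everywhere. Take $u=e_1$. Then $a=1$, and Lemma~\ref{Lem:Numbers} forces $g(b)=g(1)=r$. But $g(z)>r$ for $z<1$, because $r\B$ meets $\partial L_e$ only at $\pm re$. So $b=1$, which means that $-e_1$ is one of the $e_i$. Now \eqref{Eq:Contact} gives $K\subseteq L_{e_1}$, and then $K=L_{e_1}$ by \eqref{Eq:V1}. Conversely, every lens of inradius $r$ is congruent to $L$. \qed

\subsection{Proofs of the lemmas}\label{SSec:Lemmas}

\begin{proof}[Proof of Lemma~\ref{Lem:Lens}]
Write $e=u\cos\alpha+v\sin\alpha$ and $z=\cos\beta$, where $v\perp u$ is a unit vector and $0\le\alpha\le\beta\le\pi/2$. Put $f=u\cos\beta+v\sin\beta$. Then
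\[
\min_{|\tau|\le1}|\ip{su+\tau w}f|
=\big(s\cos\beta-|\ip wv|\sin\beta\big)_+
\le\big(s\cos\alpha+\ip wv\sin\alpha\big)_+
=\ip{su+w}e_+ .
\]
Since also $|su+\tau w|\le|su+w|$, a minimizing $\tau$ gives a point of $L_f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Numbers}]
Changing all signs if necessary, assume $a\le b$. Let $\vartheta$ be the total weight of the indices with $z_i<-a$. Then $\vartheta<\frac12$, as in Markov's inequality: otherwise $0=\sum_it_iz_i<-a\vartheta+a(1-\vartheta)\le0$. These indices have $|z_i|\le b$, and all the others have $|z_i|\le a$. Therefore
\[
2\sum_it_i\,\varphi(|z_i|)\ge2(1-\vartheta)\varphi(a)+2\vartheta\varphi(b)
=\varphi(a)+\varphi(b)+(1-2\vartheta)\big(\varphi(a)-\varphi(b)\big).
\]
Both claims follow, since $\varphi(a)\ge\varphi(b)$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:B}}\label{Sec:B}

This deduction is the one in \cite{DT2}, included for completeness. If $R(K)=1$, then $K$ and $S$ are unit balls, because the intersection of two distinct unit balls lies in a smaller ball. So let $R(K)<1$.

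For $0\le s\le1$, a ball $x+s\B$ lies in $K^*$ exactly when $K\subseteq x+(1-s)\B$, and likewise for $S$. Hence $r(K^*)=1-R(K)=r(S^*)>0$. By definition, the spindle of two points $p,q$ is the dual of the lens $(\B+p)\cap(\B+q)$, so duality exchanges lenses and spindles. By \eqref{Eq:V1}, \eqref{Eq:Dual} and Theorem~\ref{Thm:A},
\[
V_1(K)=V_1(\B)-V_1(K^*)\ge V_1(\B)-V_1(S^*)=V_1(S).
\]
Equality holds exactly when $K^*$ is a lens, that is, when $K$ is a spindle. \qed

\section{Proof of Theorem~\ref{Thm:C}}\label{Sec:C}

We keep the notation of Section~\ref{Sec:A}, with $c>0$, and only replace the support function. Fix $j$. For a convex body $M$ with the origin in its interior, a $j$-dimensional subspace $E$ and a unit vector $u\in E$, let
\[
\varrho_M(u,E)=\max\{s: su+w\in M\text{ for some }w\in E^\perp\}.
\]
This is the radial function of $M|E$, and it is continuous in $(u,E)$. Let $\Phi_M(u)$ be the mean of $\varrho_M(u,E)^j$ over all $E$ containing $u$, taken with respect to the probability measure invariant under the orthogonal maps that fix $u$. The function $\Phi_M$ is continuous, increases with $M$, and equals $h_M$ when $j=1$.

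The volume $\Vol_j(M|E)$ is $\kappa_j$ times the mean of $\varrho_M(u,E)^j$ over the unit vectors $u\in E$. The pairs $(u,E)$ with $u\in E$ carry a unique $O(n)$-invariant probability measure, so we may average over $E$ first. Thus \eqref{Eq:Kubota} becomes
\begin{equation}\label{Eq:Vj}
V_j(M)=\binom nj\frac1{n\kappa_{n-j}}\int_{\Sph}\Phi_M(u)\,du .
\end{equation}

By symmetry, $\Phi_{L_e}(u)=g_j(|\ip ue|)$ for some $g_j\colon[0,1]\to\R$. Let $u,e,z,f$ be as in Lemma~\ref{Lem:Lens}. Since $w\in E^\perp$ implies $\tau w\in E^\perp$, that lemma gives $\varrho_{H_e}(u,E)\le\varrho_{L_f}(u,E)$ for every $E$ containing $u$. The vector $f$ does not depend on $E$, so
\[
\Phi_{H_e}(u)\le g_j(z)\qquad\text{whenever }0\le z\le\ip ue .
\]
As $L_e\subseteq H_e$, the function $g_j$ is non-increasing. As $K\subseteq H_{e_i}$ for all $i$, Lemma~\ref{Lem:Numbers} with $z_i=\ip u{e_i}$ yields
\begin{equation}\label{Eq:Keyj}
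\Phi_K(u)+\Phi_K(-u)\le g_j(a)+g_j(b)\le2\sum_it_i\,\Phi_{L_{e_i}}(u).
\end{equation}
Integrating and using \eqref{Eq:Vj}, we obtain $V_j(K)\le V_j(L)$.

Suppose that $V_j(K)=V_j(L)$. By continuity, equality holds in \eqref{Eq:Keyj} at $u=e_1$, so $g_j(b)=g_j(1)$ there. We have $g_j(1)=r^j$, since $r\le\varrho_{L_e}(e,E)\le h_{L_e}(e)=r$. We also have $g_j(z)>r^j$ for $z<1$, since $ru$ is interior to $L_e$ for $u\ne\pm e$. Hence $b=1$ and, as before, $K\subseteq L_{e_1}$. By \eqref{Eq:Kubota} and continuity, these two bodies have the same projection onto every $E$. They therefore have the same support function, and $K=L_{e_1}$. The converse again follows by congruence. \qed

\end{document}
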